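# The generalized Clapeyron theorem at its sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Clapeyron theorem of Grabovsky and Truskinovsky expresses the energy of a piecewise $C^2$ extremal of a scale-free functional through boundary and jump terms. We prove it for Lipschitz extremals whose gradient has integrable $p$-variation, $p<3$, along rays from the origin, with no regularity in other directions. For strongly elliptic energies we prove it whenever the gradient lies in $W^{s,q}$ with $sq\ge1$, however small $s$ is. This threshold is sharp, even for smooth strongly polyconvex energies, and it is also the sharp threshold for the Knops–Stuart uniqueness theorem. A variant of the counterexample gives Lipschitz stationary points of a smooth strongly polyconvex energy whose singular set has positive measure.

## 1. Introduction

### Setting

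Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outer normal $\nu$, and let $y:\Omega\to\mathbb R^m$ be Lipschitz. Put
$$F=\nabla y,\qquad Z=(x,y,F),\qquad E[y]=\int_\Omega W(Z)\,dx .$$
The density $W$ is at least $C^1$ and is *scale-free*: $W(tx,ty,F)=W(x,y,F)$ for $t>0$. Regularity of $W$ is needed only near the compact essential range $\mathcal R$ of $Z$.

The Piola and Eshelby stresses are $P=W_F$ and $P^*=WI-F^TP$. The map $y$ is an *extremal* if $\operatorname{div}P=W_y$ in distributions. It is *stationary* if also $\operatorname{div}P^*=W_x$.

We call $W$ *strongly elliptic* if $W_{FF}[a\otimes b,a\otimes b]\ge c|a|^2|b|^2$ on $\mathcal R$ for some $c>0$. We call $W=W(F)$ *strongly polyconvex* (or *strongly quasiconvex*) if $W-c|F|^2$ is polyconvex (or quasiconvex) for some $c>0$.

The generalized Clapeyron theorem [GT1, Theorem 4.1] concerns piecewise $C^2$ extremals whose gradient jumps across a smooth surface $\Sigma$. It states that
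$$nE[y]=\int_{\partial\Omega}(P\nu\cdot y+P^*\nu\cdot x)\,dS-\int_\Sigma p^*\,\nu_\Sigma\cdot x\,dS, \tag{1}$$
where $\nu_\Sigma$ points to the $+$ side and
$$p^*=W^+-W^--\tfrac12(P^++P^-):(F^+-F^-). \tag{2}$$
On $\Sigma$ we have $(P^+-P^-)\nu_\Sigma=0$ and $F^+-F^-=a\otimes\nu_\Sigma$, so the average in (2) may be replaced by $P^+$ or $P^-$. Without jumps, (1) becomes the formula of Eshelby and Green,
$$nE[y]=\int_{\partial\Omega}(P\nu\cdot y+P^*\nu\cdot x)\,dS. \tag{3}$$

### Previous results

* Formula (3) holds for Lipschitz extremals that are *assumed* stationary, and extremals in $W^{2,1}_{\rm loc}$ are stationary [GT1, GT2]. Piecewise smooth shocks are treated in [GT3]. A Noether identity for continuous $BV$ gradients appears in [Rel]. For smooth fluxes, Vol'pert's calculus gives the jump formula in $BV$ [Da, Chapter 1].
* Onsager-type theorems for companion conservation laws [CET, GMS, BGSTW] give stationarity when $F$ has one third of a derivative in $L^3$, in a sense that excludes jumps.
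* Formula (3) can fail for Lipschitz extremals of strongly quasiconvex or polyconvex energies, by the nowhere $C^1$ examples of [MŠ, Sz].
* The classical application of (3) is the Knops–Stuart uniqueness theorem [KS]. Its extensions to stationary maps [Ta, GT4] assume at least $C^1$ regularity near the boundary.
* Minimizers of strongly quasiconvex energies are smooth off a closed null set [Ev]. The corresponding question for stationary points of strongly polyconvex energies has been open [DDKT, GuT1]. The usual convex integration scheme cannot produce a counterexample [DDKT].

### New results

We use two measures of regularity. For a bounded Borel representative of $F$, $p\ge1$ and $\omega\in S^{n-1}$, let
$$\operatorname{Var}_p(\omega)=\sup\sum_i r_i^n\,|F(r_i'\omega)-F(r_i\omega)|^p .$$
The supremum is over finite families of non-overlapping segments $[r_i\omega,r_i'\omega]\subset\Omega$ with $0<r_i<r_i'$. If it is finite, $F$ has one-sided limits $F^\pm$ along the ray, with $-$ the side of the origin. Then (2) defines $p^*(r\omega)$, which vanishes for all but countably many $r$.

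For $U\Subset\Omega$ let $\Delta_q(r,U)=\sup_{|h|\le r}\int_U|F(x+h)-F(x)|^q\,dx$, and consider the condition
$$\Delta_q(r,U)=o(r)\quad\text{as } r\to0,\text{ for every }U\Subset\Omega. \tag{$B_q$}$$

**Theorem 1.** *Let $y$ be a Lipschitz extremal of a scale-free $W$.*

*(a) Suppose $\operatorname{Var}_p$ is bounded by an integrable function on $S^{n-1}$. Suppose also that $W\in C^1$ and $p=1$, or $W\in C^2$ and $p\le2$, or $W\in C^{2,1}$ and $p<3$. Then*
$$nE[y]=\int_{\partial\Omega}(P\nu\cdot y+P^*\nu\cdot x)\,dS-\int_{S^{n-1}}\sum_{r:\,r\omega\in\Omega}r^np^*(r\omega)\,d\omega. \tag{4}$$
*In particular, (1) holds whenever $W\in C^1$ and $F\in BV(\Omega)$, with $\Sigma$ the jump set of $F$.*

*(b) If $W\in C^2$ is strongly elliptic and $(B_q)$ holds for some $q<\infty$, then (3) holds.*

*(c) If $W\in C^{2,1}$ and $(B_3)$ holds, then (3) holds.*

*The boundary integrand is a weak normal trace. If $F\in BV(\Omega)$ or $F\in W^{1/q,q}(\Omega)$, $1<q<\infty$, it is given a.e. by the classical pointwise expression (Lemma 8).*

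Part (a) contains the theorem of [GT1]. It also covers, for example, gradients in $BV+C^\alpha$ with $\alpha>1/3$ when $W\in C^{2,1}$. Part (b) shows that ellipticity removes the Onsager exponent $1/3$. Part (c) is essentially known from the works cited above, and is included to complete the classification below.

**Theorem 2.** *Let $n\ge2$, $m=18(n+3)$, and let $B\subset\mathbb R^n$ be the open unit ball. There are a strongly polyconvex $W\in C^\infty(\mathbb R^{m\times n})$ with bounded Hessian and a Lipschitz map $u:\mathbb R^n\to\mathbb R^m$ such that:*

* *$u$ is smooth in $B$ and vanishes outside $B$;*
* *$DW(\nabla u)=0$ and $W(\nabla u)=\mathbf 1_B$ a.e.;*
* *$\nabla u$ has no approximate jump points;*
* *$\int|\nabla u(x+h)-\nabla u(x)|^q\,dx\le C_q|h|$ for every $q>1$.*

Thus $u$ is an extremal in $\Omega=2B$ with positive energy, zero boundary term and no jumps. In particular, $o(r)$ cannot be replaced by $O(r)$ in $(B_q)$ for any $q>1$.

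**Corollary 3 (sharp thresholds).** *Let $n\ge2$, $0<s<1$ and $1\le q<\infty$. Consider the assertion that (3) holds for all $m$, all $\Omega$, and all Lipschitz extremals with $\nabla y\in W^{s,q}(\Omega)$.*

*(i) For the class of strongly elliptic scale-free $W\in C^2$, it is true if and only if $s\ge1/q$.*

*(ii) For the class of all scale-free $W\in C^3$, it is true if and only if $s\ge\max(1/q,1/3)$.*

*The counterexamples have no jumps, so they also violate (1).*

**Corollary 4 (sharp Knops–Stuart theorem).** *Let $W=W(F)\in C^2$ be strongly quasiconvex and let $\Omega$ be star-shaped. Let $y$ be a Lipschitz extremal with affine boundary values. If $\nabla y\in BV(\Omega)$, or $\nabla y\in W^{s,q}(\Omega)$ with $0<s<1$ and $1/s\le q<\infty$, then $y$ is affine. This fails whenever $sq<1$, even for classical solutions in a ball and smooth strongly polyconvex $W$.*

Our last result shows that the stationary maps to which (3) applies can be very far from piecewise smooth.

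**Theorem 5 (no partial regularity for stationary points).** *Let $n\ge2$. There is a strongly polyconvex $W\in C^\infty(\mathbb R^{72\times n})$ with bounded Hessian and the following property. For every compact nowhere dense $K\subset(0,1)$ there is a Lipschitz stationary map $y:(0,1)^n\to\mathbb R^{72}$ that is smooth on $\{x_2\notin K\}$ and is not $C^1$ near any point of $\{x_2\in K\}$. In particular, the singular set can have measure arbitrarily close to $1$.*

Our counterexamples use high-dimensional targets, and we claim no sharpness for $m=n=3$. The example for the exponent $1/3$ has a density of finite smoothness. We do not decide whether $1/3$ is also necessary for non-elliptic $C^\infty$ densities.

## 2. Proof of Theorem 1

After multiplying by a cutoff equal to $1$ near $\mathcal R$, we may assume that $W$ is globally defined and compactly supported. Scale invariance is used only through the identity $W_x\cdot x+W_y\cdot y=0$ on $\mathcal R$. Put
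$$J=(P^*)^Tx+P^Ty=Wx+P^T(y-Fx),\qquad \mu=\operatorname{div}J-nW .$$

The field $J$ is bounded. If $\mu$ is a finite measure, then by [An] there is a normal trace $J_\nu\in L^\infty(\partial\Omega)$ such that
$$\int_\Omega\phi\,d(\operatorname{div}J)+\int_\Omega J\cdot\nabla\phi\,dx=\int_{\partial\Omega}\phi J_\nu\,dS,\qquad\phi\in C^1(\overline\Omega). \tag{5}$$
This trace is the meaning of $P\nu\cdot y+P^*\nu\cdot x$. Taking $\phi=1$ gives
$$nE[y]=\int_{\partial\Omega}J_\nu\,dS-\mu(\Omega).$$
It therefore suffices to identify $\mu$.

### 2.1 An exact formula for the defect

Let
$$T(Z,Z')=W(Z')-W(Z)-\tfrac12\big(DW(Z)+DW(Z')\big)\cdot(Z'-Z)$$
be the error of the trapezoid rule. Then $p^*=T(Z^-,Z^+)$. Uniformly as $Z'-Z\to0$,
$$T=o(|Z'-Z|),\qquad T=o(|Z'-Z|^2),\qquad T=O(|Z'-Z|^3) \tag{6}$$
for $W\in C^1$, $C^2$, $C^{2,1}$ respectively. The last two bounds follow from $T=\int_0^1(\frac12-t)g''(t)\,dt$, where $g(t)=W(Z+t(Z'-Z))$.

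The next formula is in the spirit of Duchon and Robert [DR], but it uses only dilations.

**Lemma 6.** *For every Lipschitz extremal and every $\phi\in C_c^\infty(\Omega)$,*
$$\langle\mu,\phi\rangle=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int\phi(x)\,T\big(Z(x),Z(e^\varepsilon x)\big)\,dx .$$

*Proof.* Let a prime denote evaluation at $e^\varepsilon x$, and put $v=e^{-\varepsilon}y'-y$. Then $\nabla v=F'-F$ and $\operatorname{div}(P')=e^\varepsilon W_y'$. Since $v$ is Lipschitz, the product rule gives
$$\begin{aligned}T(Z,Z')={}&W'-W-\tfrac12\operatorname{div}\big((P+P')^Tv\big)+\tfrac12(W_y+e^\varepsilon W_y')\cdot v\\&-\tfrac12(e^\varepsilon-1)(W_x+W_x')\cdot x-\tfrac12(W_y+W_y')\cdot(y'-y).\end{aligned}$$

Divide by $\varepsilon$. In distributions, $(W'-W)/\varepsilon\to\operatorname{div}(Wx)-nW$. Boundedly and a.e., $v/\varepsilon\to Fx-y$ and $(y'-y)/\varepsilon\to Fx$. The primed coefficients converge to the unprimed ones in $L^1_{\rm loc}$. The limit is therefore $\operatorname{div}J-nW-W_x\cdot x-W_y\cdot y=\mu$. ∎

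### 2.2 Proof of (a)

By (6), $|T(Z,Z')|\le\eta(|Z'-Z|)\,|Z'-Z|^p$ with $\eta$ bounded, nondecreasing and $\eta(0+)=0$.

Fix $\phi\in C_c^\infty(\Omega\setminus\{0\})$. On a ray with $\operatorname{Var}_p(\omega)<\infty$, put
$$f(t)=Z(e^t\omega),\qquad\psi(t)=e^{nt}\phi(e^t\omega),\qquad I_\varepsilon(\omega)=\frac1\varepsilon\int\psi(t)\,T\big(f(t),f(t+\varepsilon)\big)\,dt .$$
Lemma 6 says that $\langle\mu,\phi\rangle=\lim\int I_\varepsilon\,d\omega$.

Split the $t$-axis into the progressions $t_0+\varepsilon\mathbb Z$, $0\le t_0<\varepsilon$. Since $(x,y)$ is Lipschitz, for all $\varepsilon$ below a bound independent of $\omega$ we get
$$\frac1\varepsilon\int_{\operatorname{supp}\psi}|f(t+\varepsilon)-f(t)|^p\,dt\le C_\phi\big(1+\operatorname{Var}_p(\omega)\big). \tag{7}$$
We also have $\sum_r r^n|F^+-F^-|^p\le\operatorname{Var}_p(\omega)$.

Given $\delta>0$, let $t_1,\dots,t_N$ be the jumps of $f$ of size at least $\delta$ in a compact neighbourhood of $\operatorname{supp}\psi$. The function $f$ has one-sided limits everywhere. By compactness, for small $\varepsilon$,
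$$|f(t+\varepsilon)-f(t)|\le2\delta\quad\text{for a.e. }t\in\operatorname{supp}\psi\setminus\bigcup_j[t_j-\varepsilon,t_j].$$
The contribution of $[t_j-\varepsilon,t_j]$ to $I_\varepsilon$ tends to $\psi(t_j)\,p^*(e^{t_j}\omega)$. By (7), the rest of the integral is at most $C\eta(2\delta)(1+\operatorname{Var}_p(\omega))$ in absolute value. The sum of $|\psi p^*|$ over the smaller jumps obeys the same bound. Letting $\delta\to0$ gives
$$I_\varepsilon(\omega)\to\sum_r r^n\phi(r\omega)\,p^*(r\omega).$$

By (7), dominated convergence applies in $\omega$. Hence, on $\Omega\setminus\{0\}$, $\mu$ is the finite measure
$$\phi\mapsto\int_{S^{n-1}}\sum_r r^n\phi\,p^*\,d\omega .$$

The origin contributes nothing. Indeed, $\operatorname{div}(P^Ty)=W_y\cdot y+P:F$ is bounded and $|(P^*)^Tx|\le C|x|$. So $\langle\mu,\phi\,\zeta(\cdot/r)\rangle=O(r^n)$ for any $\phi\in C_c^\infty(\Omega)$ and any cutoff $\zeta$. This proves (4).

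Now let $F\in BV(\Omega)$ and take its precise representative. Apply the slicing theorems [AFP, §3.11] in polar coordinates. They bound $\operatorname{Var}_1$ by a function with integral at most $\int|x|\,d|DF|$. They also show that on a.e. ray the jumps and one-sided limits are those inherited from the jump set $\Sigma$. The radial projection $\Sigma\to S^{n-1}$ has Jacobian $|x\cdot\nu_\Sigma|/|x|^n$, and $T$ is antisymmetric. The area formula therefore turns (4) into (1). ∎

### 2.3 Proof of (b) and (c)

Condition $(B_q)$ implies
$$\int_U|F(e^\varepsilon x)-F(x)|^q\,dx=o(\varepsilon)\qquad(U\Subset\Omega).$$
To see this, take $r=C\varepsilon$ with $|e^\varepsilon x-x|\le r$. Insert $F(z)$ between the two values and average over $z\in B_r(x)\subset B_{2r}(e^\varepsilon x)$.

By Lemma 6 and (6), it follows that $\mu=0$ if $W\in C^{2,1}$ and $(B_3)$ holds, or if $W\in C^2$ and $(B_2)$ holds. This proves (c) and reduces (b) to the next lemma. Its proof uses the classical freezing of coefficients; compare [Ir].

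**Lemma 7.** *For a Lipschitz extremal of a strongly elliptic $W\in C^2$, condition $(B_q)$ for any finite $q$ implies $(B_2)$.*

*Proof.* For $q\le2$ this follows from the boundedness of $F$. Let $q>2$ and $0<\kappa\le1/4$. Constants written $C$ do not depend on $\kappa$.

Take $x_0$ with $Z_0=Z(x_0)\in\mathcal R$, which holds for a.e. $x_0$, and a ball $B_r=B_r(x_0)\subset\Omega$. Put
$$F_0=F(x_0),\qquad \mathbb A=W_{FF}(Z_0),\qquad R=P-P(Z_0)-\mathbb A(F-F_0).$$
Since $W_{FF}$ is uniformly continuous and $F$ is bounded,
$$|R|^2\le C\kappa^2|F-F_0|^2+C_\kappa|F-F_0|^q+Cr^2\quad\text{in }B_r .$$

By Plancherel's theorem, $\mathbb A$ is coercive on $H^1_0(B_r)$. Let $\hat y\in y+H_0^1(B_r)$ solve $\operatorname{div}(\mathbb A\nabla\hat y)=0$. We have $\operatorname{div}(\mathbb A\nabla y)=W_y-\operatorname{div}R$. The energy estimate and the interior estimate for constant coefficient systems give
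$$\int_{B_r}|F-\nabla\hat y|^2\le C\int_{B_r}(|R|^2+r^2),\qquad\sup_{B_{r/2}}|\nabla^2\hat y|^2\le Cr^{-n-2}\int_{B_r}|F-F_0|^2 .$$
Consequently, for $|h|\le\kappa r$,
$$\int_{B_{r/4}}|F(x+h)-F(x)|^2dx\le\int_{B_r}\big(C\kappa^2|F-F_0|^2+C_\kappa|F-F_0|^q+Cr^2\big)dx .$$
Let $U^r$ be the $r$-neighbourhood of $U$. Integrate over $x_0\in U^r$ and divide by $r^n$:
$$\Delta_2(\kappa r,U)\le C\kappa^2\Delta_2(r,U^r)+C_\kappa\Delta_q(r,U^r)+Cr^2 .$$

Fix $\kappa$ with $C\kappa\le1/2$, and $r_0$ with $U^{3r_0}\Subset\Omega$. Set $r_j=\kappa^jr_0$ and $a_j=\Delta_2(r_j,U^{2r_j})/r_j$. Since $2r_{j+1}+r_j\le2r_j$, the last inequality and $(B_q)$ give $a_{j+1}\le\frac12a_j+o(1)$. Hence $a_j\to0$, and $(B_2)$ follows by monotonicity in $r$. ∎

### 2.4 The boundary term

Call a matrix $A$ a *boundary value* of $F$ at $x_0\in\partial\Omega$ if
$$\liminf_{r\to0}r^{-n}\int_{\Omega\cap B_r(x_0)}|F-A|\,dx=0 .$$

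**Lemma 8.** *Suppose $\mu$ is a finite measure. For a.e. $x_0\in\partial\Omega$ and every boundary value $A$ at $x_0$, the trace $J_\nu(x_0)$ equals $P\nu\cdot y+P^*\nu\cdot x$ evaluated at $(x_0,y(x_0),A)$. Boundary values exist a.e. if $F\in BV(\Omega)$ or $F\in W^{1/q,q}(\Omega)$, $1<q<\infty$.*

*Proof.* Almost every $x_0\in\partial\Omega$ is a Lebesgue point of $J_\nu$ and $\nu$. By [AFP, Theorem 2.56], almost every $x_0$ also satisfies $|\operatorname{div}J|(\Omega\cap B_r(x_0))=o(r^{n-1})$.

Let $J_0$ be the constant vector obtained by evaluating $J$ at $(x_0,y(x_0),A)$. Apply (5) to $J-J_0$ with the test function $\phi_r=r^{1-n}\zeta((x-x_0)/r)$, where $\zeta\ge0$ is supported in $B_1$ and equals $1$ on $B_{1/2}$. The left side tends to $0$ along the radii defining $A$. The integrals $\int_{\partial\Omega}\phi_r\,dS$ are bounded above and away from zero. Hence $J_\nu(x_0)=J_0\cdot\nu(x_0)$.

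For $F\in BV$, the usual trace is a boundary value. For $F\in W^{1/q,q}$, Fubini's theorem gives
$$\int_{\partial\Omega}r^{-2n}\iint_{(\Omega\cap B_r(x_0))^2}|F(x)-F(x')|^q\,dx\,dx'\,dS(x_0)\le C\iint_{|x-x'|<2r}\frac{|F(x)-F(x')|^q}{|x-x'|^{n+1}}\,dx\,dx'\to0 .$$
So along a sequence of radii the mean oscillation tends to $0$ at a.e. $x_0$. Any limit point of the corresponding mean values is a boundary value. ∎

This completes the proof of Theorem 1.

## 3. Prescribing a polyconvex energy on a manifold

Let $M(G)$ be the vector of $2\times2$ minors of $G\in\mathbb R^{m\times n}$. A *minor form* is a quadratic form $Q(G)=\mathsf c\cdot M(G)$.

Let $\mathcal M\subset\mathbb R^{m\times n}\setminus\{0\}$ be a compact smooth submanifold without boundary. We call it *exposed* if there are minor forms $Q_F=\mathsf c(F)\cdot M$, depending smoothly on $F\in\mathcal M$, such that
$$Q_F(G-F)\ge|G-F|^2\qquad\text{for all }F\in\mathcal M,\ G\in\mathcal M\cup\{0\}. \tag{8}$$

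Building an integrand around a prescribed gradient range is a familiar strategy. See [ŠY], and [GuT2, §3] for a closely related extension result.

**Lemma 9.** *Let $\mathcal M$ be exposed and let $N$ be a smooth normal vector field on $\mathcal M$. There is a strongly polyconvex $W\in C^\infty(\mathbb R^{m\times n})$ with bounded Hessian such that*
$$W=1\text{ and }DW=N\text{ on }\mathcal M,\qquad W(0)=0,\quad DW(0)=0 .$$

*Proof.* Write $\hat G=(G,M(G))$ and $S=\hat{\mathcal M}\cup\{0\}$. Let $\pi$ be the nearest point projection onto $\mathcal M$.

*Step 1: a function near $S$.* Near $0$ put $g(G,Y)=|G|^2+|Y|^2$. Near $\hat{\mathcal M}$ put
$$g(G,Y)=1+N(\pi G):(G-\pi G)-\Lambda\,\mathsf c(\pi G)\cdot(Y-M(G))+\Lambda'\big(|G-\pi G|^2+|Y-M(G)|^2\big).$$
The function $G\mapsto g(\hat G)$ has the required values and derivatives on $\mathcal M\cup\{0\}$.

Let $e(a,b)=g(b)-g(a)-Dg(a)(b-a)$. We have $M(G)-M(F)-DM(F)(G-F)=M(G-F)$. Hence, for $F\in\mathcal M$ and $G\in\mathcal M\cup\{0\}$,
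$$e(\hat F,\hat G)=\big[g(\hat G)-1-N(F):(G-F)\big]+\Lambda Q_F(G-F).$$
The bracket is at most $C|G-F|^2$ in absolute value, because $N$ is normal and $0\notin\mathcal M$. Here $C$ does not depend on $\Lambda$ or $\Lambda'$. With $\Lambda=C+1$ we get $e(\hat F,\hat G)\ge|G-F|^2$. Also $e(0,\hat F)=1$.

Letting $G\to F$ in $\mathcal M$ shows that $D^2g(\hat F)$ is positive definite on $T_{\hat F}\hat{\mathcal M}$. The Hessian of the term multiplying $\Lambda'$ is nonnegative, and its kernel is exactly this tangent space. So for large $\Lambda'$, $D^2g$ is positive definite at every point of $S$.

Use this for nearby pairs of points, and use $e>0$ and compactness for separated pairs. We obtain a compact neighbourhood $S'$ of $S$ and $\kappa>0$ such that
$$e(a,b)\ge2\kappa|a-b|^2\qquad(a,b\in S').$$

*Step 2: convex extension.* Let $\psi(G,Y)=|G|^2+\sqrt{1+|Y|^2}$, so that $0<D^2\psi\le2I$. On $S'$, the function $g-2\kappa\psi$ lies above its tangent planes at points of $S'$. The supremum $h$ of these planes is therefore convex, globally Lipschitz, and equal to $g-2\kappa\psi$ on $S'$.

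Let $h_\delta$ be a mollification of $h$. Let $\zeta$ be a cutoff supported in the interior of $S'$ and equal to $1$ near $S$. Since $h_\delta\to h$ in $C^2$ on $\operatorname{supp}\zeta$, the function
$$g_1=h_\delta+\zeta(h-h_\delta)+\kappa\psi$$
is smooth and convex for small $\delta$. Thus $W_1(G)=g_1(\hat G)+\kappa\sqrt{1+|M(G)|^2}$ is smooth and polyconvex. It has at most quadratic growth, and it equals $g(\hat G)-\kappa|G|^2$ near $\mathcal M\cup\{0\}$.

*Step 3: behaviour at infinity.* Let $\widetilde{\max}$ be a mollified maximum. It is smooth, convex, nondecreasing in each argument, and equal to the maximum when the arguments differ by at least $1$. Choose $R$ with $\mathcal M\subset\{|G|<R/2\}$. For large $L$,
$$W(G)=\widetilde{\max}\big(W_1(G),\,L(|G|^2-R^2)\big)+\kappa|G|^2$$
equals $g(\hat G)$ near $\mathcal M\cup\{0\}$ and is a quadratic polynomial for large $|G|$. It has all the required properties. ∎

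## 4. A Fibonacci cascade

We construct maps that vanish on the boundary of a domain although their gradients stay on an exposed manifold. They are built from waves in the three directions
$$V=\{e_1,\ e_2,\ e_1+e_2\},$$
as in Šverák's example and its complex version [Šv, Mü].

The frequencies grow towards the boundary by powers of the golden ratio $\lambda=(1+\sqrt5)/2$. Since $\lambda^{k+1}=\lambda^k+\lambda^{k-1}$, any two consecutive phases determine all the others. Waves can therefore be switched on and off without creating self-intersections in the range of the gradient.

### 4.1 The construction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We treat two domains $O$ at once. Each has a slow variable $\xi\in\mathbb T^\ell$ and a function $\rho\in C^\infty(\mathbb T^\ell)$.

* **Ball:** $O=B$, $\ell=n$, $\xi=x$, and $\rho=1-|x|^2$ on $\overline B$.
* **Slab:** $O=\{0<x_2<\pi\}$, $\ell=1$, $\xi=x_2$, and $\rho=\sin x_2$.

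Gradients in $\xi$ are regarded as gradients in $x$.

Put $d=\ell+3$. A torus of dimension $\ell+1$ embeds in $\mathbb R^{\ell+2}$, so there is a smooth embedding
$$b:\mathbb T^\ell\times(\mathbb R/3\mathbb Z)\to S^{d-1}\subset\mathbb R^d$$
with all coordinates positive. Fix $\chi\in C^\infty(\mathbb R)$ that is positive on $(-\frac32,\frac32)$, vanishes elsewhere, and satisfies $\sum_{k\in\mathbb Z}\chi(\tau-k)^2=1$.

Let $\Theta\cong\mathbb T^4$ be the group of sequences $(\theta_k)_{k\in\mathbb Z}$ in $\mathbb T^2$ with
$$\theta_{k+1}=\theta_k+\theta_{k-1}. \tag{9}$$
Let $X$ be the compact manifold obtained from $\mathbb T^\ell\times\mathbb R\times\Theta$ by the identification
$$(\xi,\tau,(\theta_k))\sim(\xi,\tau+3,(\theta_{k-3})).$$

Let $\mathbf e_k\in\mathbb R^3$ be the standard basis vector with index $k\bmod3$. For any smooth $f$ vanishing outside $(-\frac32,\frac32)$, define
$$a_k^f=f(\tau-k)\,\mathbf e_k\otimes b(\xi,\tau)\in\mathbb R^{3d},\qquad H_k^f=\lambda^{\tau-k}\Big(\rho\,\nabla_\xi a_k^f-\frac{\partial_\tau a_k^f\otimes\nabla\rho}{\ln\lambda}\Big)\in\mathbb R^{3d\times n}.$$
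For $v\in V$ and $\varepsilon\ge0$, define
$$\Gamma_v^f=\sum_ke^{iv\cdot\theta_k}\big(a_k^f\otimes v-i\varepsilon H_k^f\big)\in\mathbb C^{3d\times n}.$$
Only indices with $|\tau-k|<\frac32$ contribute. They are distinct modulo $3$, so the corresponding terms lie in mutually orthogonal coordinate subspaces. The sum respects the identification, so $\Gamma_v^f$ is a smooth function on $X$.

We regard $\mathbb C^{3d}$ as a real Euclidean space with inner product $\langle\cdot,\cdot\rangle$. Stacking the three blocks gives
$$\Gamma=(\Gamma_v^\chi)_{v\in V}:X\to\mathbb R^{m\times n},\qquad m=18d .$$

Now let $\varepsilon>0$. For $x\in O$ put
$$\tau(x)=-\frac{\ln\rho}{\ln\lambda},\qquad\theta_k(x)=\varepsilon^{-1}\lambda^k(x_1,x_2)\bmod2\pi .$$
This sequence satisfies (9), so we obtain a map $\iota:O\to X$. Define
$$u_v^f(x)=-i\varepsilon\sum_k\lambda^{-k}e^{iv\cdot\theta_k(x)}a_k^f(\xi,\tau(x)).$$
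Since $\lambda^{-k}=\lambda^{\tau-k}\rho$, differentiation gives
$$\nabla u_v^f=\Gamma_v^f\circ\iota,\qquad|u_v^f|\le C\rho,\qquad|\nabla^2u_v^f|\le C/\rho\quad\text{in }O. \tag{10}$$
Extended by zero, $u_v^f$ is therefore Lipschitz on $\mathbb R^n$. We put $u=(u_v^\chi)_{v\in V}$.

### 4.2 The gradient manifold is exposed

**Lemma 10.** *For small $\varepsilon>0$, $\Gamma$ is an embedding and $\mathcal M=\Gamma(X)$ is exposed.*

*Proof.* For $\varepsilon=0$ we have $\Gamma=(z_v\otimes v)_{v\in V}$, where
$$z_v=\Big(\sum_k\chi(\tau-k)e^{iv\cdot\theta_k}\mathbf e_k\Big)\otimes b,\qquad|z_v|=1 .$$

*Step 1: any two of the three maps $z_v$ together embed $X$.* View $z_v$ as a complex $3\times d$ matrix. Its column norms are the positive coordinates of $b$, so they determine $(\xi,\tau\bmod3)$.

Fix a representative $\tau$ and let $k=\lfloor\tau\rfloor$. Both $\chi(\tau-k)$ and $\chi(\tau-k-1)$ are positive. Two rows of $z_v$ therefore determine $v\cdot\theta_k$ and $v\cdot\theta_{k+1}$. Any two elements of $V$ form a basis of $\mathbb Z^2$. So two of the $z_v$ determine $\theta_k$ and $\theta_{k+1}$, and then all phases by (9). Each step of this recovery is locally smooth, so the pair is an injective immersion.

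*Step 2: the available minor forms.* Let $v\ne w$ in $V$ and let $\mathsf b$ be a real bilinear form on $\mathbb C^{3d}$. For a block matrix $G=(G_v)_{v\in V}$, the expression
$$\frac{\mathsf b(G_ve_1,G_we_2)-\mathsf b(G_ve_2,G_we_1)}{v_1w_2-v_2w_1}$$
is a minor form. On matrices $G=(\zeta_v\otimes v)_{v\in V}$ it equals $\mathsf b(\zeta_v,\zeta_w)$.

Fix $\sigma\in X$. By Step 1, $dz_v=\sum_{w\ne v}L_{vw}(\sigma)\,dz_w$ on $T_\sigma X$, with real linear maps $L_{vw}(\sigma)$. They can be chosen smooth in $\sigma$ by using the orthogonal projection onto the image of $(dz_w)_{w\ne v}$. We thus have minor forms, smooth in $\sigma$, whose values on $(\zeta_v\otimes v)_v$ are
$$Q^1_\sigma=\sum_{v\ne w}\langle z_v(\sigma),\zeta_v\rangle\langle z_w(\sigma),\zeta_w\rangle,\qquad Q^2_\sigma=\sum_{v\ne w}\langle\zeta_v,L_{vw}(\sigma)\zeta_w\rangle .$$
Both sums run over ordered pairs.

*Step 3: positivity for $\varepsilon=0$.* Let $\zeta_v=z_v(\sigma')-z_v(\sigma)$. Since the $z_v$ are unit vectors,
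$$Q^1_\sigma=\tfrac14\sum_{v\ne w}|\zeta_v|^2|\zeta_w|^2 .$$
This is positive for $\sigma'\ne\sigma$, because at least two of the $\zeta_v$ are nonzero by Step 1. Taylor's formula gives $Q^2_\sigma=|\zeta|^2+O(|\zeta|^3)$, uniformly in $\sigma$ and $\sigma'$. For the choice $\zeta_v=-z_v(\sigma)$, which corresponds to $G=0$ in (8), we have $Q^1_\sigma=6$.

By compactness, for large $\Lambda$ the form $Q_\sigma=Q^2_\sigma+\Lambda Q^1_\sigma$ is at least $\frac12|\zeta|^2$ in all these cases.

*Step 4: small $\varepsilon$.* Since $(z_v)_v$ is an embedding of a compact manifold,
$$\Gamma(\sigma')-\Gamma(\sigma)=(\zeta_v\otimes v)_v+O(\varepsilon|\zeta|),\qquad\Gamma(\sigma)=(z_v(\sigma)\otimes v)_v+O(\varepsilon).$$
For small $\varepsilon$, $\Gamma$ is therefore an embedding that avoids $0$, and a fixed multiple of $Q_\sigma$ satisfies (8) at $F=\Gamma(\sigma)$. ∎

Fix such an $\varepsilon$ from now on.

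## 5. Proofs of Theorem 2 and the corollaries

**Proof of Theorem 2.** Take the ball case, so $m=18(n+3)$. Apply Lemma 9 with $N=0$. By (10), $\nabla u\in\mathcal M$ in $B$, while $\nabla u=0$ outside $\overline B$. Hence $DW(\nabla u)=0$ and $W(\nabla u)=\mathbf 1_B$ a.e.

At an approximate jump point, the one-sided limits $F^\pm$ would differ by a rank-one matrix and satisfy $DW(F^\pm)=0$. This contradicts the strict convexity of $W$ along rank-one lines.

Finally, split the integral according to whether the distance to $\partial B$ is less than $2|h|$. For $q>1$, (10) gives
$$\int|\nabla u(x+h)-\nabla u(x)|^q\,dx\le C|h|+C\int_{2|h|}^\infty(|h|/t)^q\,dt\le C_q|h| .\qquad∎$$

**Proof of Corollary 3.** If $F\in W^{s,q}$, then $\|F(\cdot+h)-F\|_{L^q(U)}=o(|h|^s)$ for $U\Subset\Omega$. So $s\ge1/q$ gives $(B_q)$. If also $s\ge1/3$, we get $(B_3)$, by boundedness when $q\le3$ and by Hölder's inequality when $q>3$. The positive statements follow from Theorem 1(b) and (c).

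The last estimate in Theorem 2 implies $\nabla u\in W^{s,q}(2B)$ whenever $sq<1$. For $q=1$, use an exponent slightly larger than $1$ and Hölder's inequality. So $s\ge1/q$ is necessary in both (i) and (ii).

For $s<1/3$ we adapt Whitney's function that is nonconstant on a critical arc [Wh]. Choose $s<\alpha<1/3$. By Assouad's theorem [As], for some $m$ there is a curve $\gamma:[-1,1]\to\mathbb R^m$ with
$$c|t-t'|^\alpha\le|\gamma(t)-\gamma(t')|\le C|t-t'|^\alpha .$$
Then $|t^2-t'^2|=o(|\gamma(t)-\gamma(t')|^3)$ uniformly as $t-t'\to0$. Whitney's extension theorem gives $g\in C^3(\mathbb R^m)$ with $g(\gamma(t))=t^2$ whose derivatives of orders $1,2,3$ vanish on the curve.

On $B$ take $W(F)=g(Fe_1)$ and $y(x)=\int_0^{x_1}\gamma(t)\,dt$. Then $P=0$, so $y$ is an extremal, and $\nabla y\in C^\alpha\subset W^{s,q}$. But $J=x_1^2\,x$, so the boundary integral equals $(n+2)E[y]\ne nE[y]$. ∎

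With $\alpha=1/3$, the Lipschitz form of Whitney's theorem gives $g\in C^{2,1}$. Hence the restriction $p<3$ in Theorem 1(a) is also sharp.

**Proof of Corollary 4.** Subtract the affine map and translate the argument of $W$, so that $y=0$ on $\partial\Omega$. Put the origin at a star centre, so that $x\cdot\nu\ge0$ a.e. on $\partial\Omega$.

Strong quasiconvexity implies strong ellipticity and strict convexity along rank-one lines. In the $BV$ case, $(P^+-P^-):(F^+-F^-)=0$ a.e. on $\Sigma$, so $\Sigma$ is $\mathcal H^{n-1}$-null. Thus (3) holds in both cases by Theorem 1.

At a.e. $x_0\in\partial\Omega$ there is a tangent plane and a boundary value $A$. Extend $y$ by zero and blow up at $x_0$. A subsequence converges to a Lipschitz map with gradient $A$ on one half of the unit ball and $0$ on the other. Hence $A=a\otimes\nu$. By Lemma 8 and rank-one convexity,
$$J_\nu(x_0)=\big(W(A)-DW(A):A\big)\,x_0\cdot\nu\le W(0)\,x_0\cdot\nu .$$
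So (3) gives $E[y]\le W(0)|\Omega|$, and strong quasiconvexity forces $y=0$.

For $sq<1$, the restriction to $B$ of the map in Theorem 2 is a nonzero classical solution with zero boundary values. ∎

## 6. Proof of Theorem 5

Take the slab case, so $m=72$. We choose a nonzero normal field $N$ for which the Eshelby traction on the planes $x_2=\text{const}$ vanishes.

*Step 1: a stream function.* Take a nonzero $\eta\ge0$ in $C_c^\infty(-\frac12,\frac12)$ and put
$$\gamma(t)=\int_{-\infty}^t\big(\eta(r+1)-\lambda^{-1}\eta(r)-\lambda^{-2}\eta(r-1)\big)\,dr .$$
Since $1-\lambda^{-1}-\lambda^{-2}=0$, the function $\gamma$ has compact support in $(-\frac32,\frac32)$, and $\sum_k\gamma(\tau-k)$ is constant. At $\tau=\frac12$ this constant equals $(1+\lambda^{-2})\int\eta>0$. Normalize $\eta$ so that
$$\sum_k\gamma(\tau-k)=1. \tag{11}$$
By (9), we also have the following identity of one-forms on $\Theta$:
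$$\sum_k\lambda^{-k}\gamma'(\tau-k)\,d\theta_k=\sum_j\lambda^{-j-1}\eta(\tau-j)\,(d\theta_{j+1}-d\theta_j-d\theta_{j-1})=0. \tag{12}$$

Let $\beta=\gamma/\chi$, extended by zero; this function is smooth. Set $c_{e_1}=-1$, $c_{e_2}=0$ and $c_{e_1+e_2}=1$. Define
$$w=(c_vu_v^\beta)_{v\in V},\qquad\widetilde\Gamma=(c_v\Gamma_v^\beta)_{v\in V},\qquad N=(-\widetilde\Gamma e_2,\ \widetilde\Gamma e_1,\ 0,\dots,0),$$
where $N$ is given by its columns. Since $\Gamma$ is an embedding, $N$ is a smooth matrix field on $\mathcal M$.

*Step 2: $N$ is normal to $\mathcal M$.* We must show that the one-form
$$N:d\Gamma=\langle\widetilde\Gamma e_1,d\Gamma e_2\rangle-\langle\widetilde\Gamma e_2,d\Gamma e_1\rangle$$
vanishes on $X$. By orthogonality, it splits into contributions of the pairs $(v,k)$.

Fix such a pair, and write $a=a_k^\chi$, $\tilde a=a_k^\beta$ and $\alpha=v\cdot\theta_k$. Let a dot denote the derivation
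$$\lambda^{\tau-k}\Big(\rho\,\partial_\xi-\frac{\rho'}{\ln\lambda}\,\partial_\tau\Big).$$
In the slab case $H_k^\chi=\dot a\otimes e_2$. So the first two columns of the $(v,k)$ term of $\Gamma$ are
$$e^{i\alpha}v_1a\qquad\text{and}\qquad e^{i\alpha}(v_2a-i\varepsilon\dot a).$$
Those of $\widetilde\Gamma$ are the same with $c_v\tilde a$ in place of $a$. Since $a$ and $\tilde a$ are real, the contribution of the pair is
$$c_vv_1\big(v_2\,\tilde a\cdot da+\varepsilon\,\tilde a\cdot\dot a\,d\alpha\big)-c_vv_1\big(v_2\,\tilde a\cdot da-\varepsilon\,\dot{\tilde a}\cdot a\,d\alpha\big)=\varepsilon c_vv_1\big(\tilde a\cdot\dot a+\dot{\tilde a}\cdot a\big)\,d\alpha .$$
Now $a\cdot\tilde a=\gamma(\tau-k)$, so this equals
$$-\varepsilon c_vv_1\frac{\rho'}{\ln\lambda}\,\lambda^{\tau-k}\gamma'(\tau-k)\;v\cdot d\theta_k .$$
The sum over $k$ vanishes by (12).

*Step 3: the stresses.* Let $W$ be given by Lemma 9 for this $N$. In the slab, (10) gives
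$$W(\nabla u)=1,\qquad P=DW(\nabla u)=(-\partial_2w,\ \partial_1w,\ 0,\dots,0).$$
The phases cancel in each inner product $\langle\partial_ju,\partial_lw\rangle$. Therefore $P^*=I-(\nabla u)^TP$ depends on $x_2$ only. By (11),
$$P^*e_2=e_2-(\nabla u)^T\partial_1w=e_2-\sum_{v\in V}c_vv_1v\,\sum_k\gamma(\tau-k)=e_2-\big(-e_1+(e_1+e_2)\big)=0 .$$

*Step 4: filling the gaps of $K$.* Write the components of $(0,1)\setminus K$ as $(t_j,t_j+\pi r_j)$. On the slab over each component put
$$y(x)=r_j\,u\Big(\frac{x-t_je_2}{r_j}\Big),\qquad\bar w(x)=r_j\,w\Big(\frac{x-t_je_2}{r_j}\Big),$$
and put $y=\bar w=0$ where $x_2\in K$.

The pieces have a common Lipschitz constant and vanish on the boundaries of their slabs. So $y$ and $\bar w$ are Lipschitz, and their gradients vanish a.e. on $\{x_2\in K\}$. Since $DW(0)=0$,
$$DW(\nabla y)=(-\partial_2\bar w,\ \partial_1\bar w,\ 0,\dots,0)\quad\text{a.e.},$$
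and this field is divergence free.

Since $W(0)=0$, we have $P^*=0$ a.e. on $\{x_2\in K\}$. By Step 3, throughout the cube $P^*$ is a bounded function of $x_2$ alone, with $P^*e_2=0$. Hence $\operatorname{div}P^*=0$, and $y$ is stationary.

The map $y$ is smooth on $\{x_2\notin K\}$, and there $|\partial_1y|^2=\sum_vv_1^2=2$. On each plane $x_2=t\in K$ we have $y=0$, so $\partial_1y=0$. As $K$ is nowhere dense, $\partial_1y$ is discontinuous at every point of these planes. Taking a Cantor set $K$ of measure close to $1$ gives the last assertion. ∎
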